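\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\renewcommand{\Im}{\operatorname{Im}\nolimits}
\newcommand{\Proj}{\operatorname{Proj}\nolimits}
\newcommand{\Tr}{\operatorname{Tr}\nolimits}
\newcommand{\ad}{\operatorname{ad}\nolimits}
\newcommand{\coev}{\operatorname{coev}\nolimits}
\newcommand{\op}{{\operatorname{op}\nolimits}}
\newcommand{\id}{{\operatorname{id}\nolimits}}
\renewcommand{\L}{\Lambda}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\U}{{\mathcal U}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\bfD}{{\mathbf D}}
\newcommand{\one}{{\mathbf 1}}
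\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\dbar}{\bar\partial}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{assumption}[lem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\begin{document}

\title{Support varieties -- a Hodge theoretic approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider braided finite tensor categories over the complex numbers
  whose underlying algebra is Koszul and satisfies Hodge--Riemann
  relations compatible with the tensor product. For these we prove that
  cohomology is finitely generated, that support varieties have the
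  tensor product property, and that they classify the thick tensor
  ideals. The main step is a decomposition theorem for tensor products
  of periodic complexes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The axioms of Buan, Krause, Snashall and Solberg \cite{BKSS} produce
support varieties from the endomorphism ring of a tensor identity, as
soon as cohomology is Noetherian. They leave open whether the latter
holds, and whether the resulting varieties reflect the tensor product.
For a finite tensor category these questions have a precise form.
Etingof and Ostrik conjectured that cohomology is always finitely
generated \cite{EO}. Bergh, Plavnik and Witherspoon asked whether
$V(X\otimes Y)=V(X)\cap V(Y)$ holds in every braided finite tensor
category \cite{BPW2,BPW3}; without a braiding this can fail \cite{BW}.
Nakano, Vashaw and Yakimov conjectured a classification of the thick
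tensor ideals, which in the braided case says that they are determined
by support varieties \cite[Conjecture~E]{NVY}.

The answers are positive for finite groups \cite{BCR}, for finite group
schemes \cite{FS,FP}, and for various Hopf algebras of quantum type; see
\cite{NP,NVY} and the references there. The proofs use elementary
abelian subgroups, rank varieties or hypersurfaces. An abstract tensor
category offers none of these. In this paper we show that positivity can
take their place.

Write a finite tensor category $\C$ as the module category of a basic
algebra $\L$, and suppose that $\L$ is graded. A \emph{polarisation} of
$\C$ (Definition~\ref{def:pol}) is a central element of degree two which
satisfies Hodge--Riemann relations on $\L$, and hard Lefschetz and
Hodge--Riemann relations on the multiplicity spaces of a tensor product
of two projective objects. This is a finite set of conditions in linear
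algebra, and it does not mention cohomology or tensor ideals.

\begin{mainthm}
  Let $\C$ be a braided finite tensor category over $\bbC$ which is
  Koszul in the sense of Assumption~\ref{ass:koszul} and has a
  polarisation. Then $\C$ has finitely generated cohomology, the equality
  $V(X\otimes Y)=V(X)\cap V(Y)$ holds for all objects $X$ and $Y$, and
  support varieties classify the thick tensor ideals of the stable
  category of $\C$.
\end{mainthm}

This falls short of the conjectures, since we do not prove that
polarisations exist in general. We verify the hypotheses only for
exterior algebras and symplectic fermions, where the conclusions can also
be obtained directly. What the theorem gives is a reduction of all three
problems, for Koszul categories, to one positivity statement. That
statement is modelled on the Hodge theory of Soergel bimodules \cite{EW}
and of conformal blocks \cite{Go}.

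The proof rests on the following observation. The simple modules over the
Koszul dual of $\L$ correspond to certain complexes of period two, and a
polarisation forces the tensor product of two of these to be a direct sum
of such complexes. Several ideas are borrowed. The construction of
harmonic metrics is a finite dimensional version of an argument of
Simpson \cite{Si}, with the theorem of King \cite{Ki} in place of
analysis. The passage to harmonic elements follows the theory of
differential Lefschetz modules \cite{Sa,GN}, and the splitting argument
is that of Deligne \cite{De}. A decomposition theorem for Lefschetz
modules over commutative algebras was proved by Amini, Huh and Larson
\cite{AHL}. Our use of duality to split a morphism goes back to Benson
and Carlson \cite{BC}, and the classification ends with a nilpotence
argument in the style of \cite{Ne,Th}.

In \S\ref{section:1} we introduce the periodic complexes, and in
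\S\ref{section:2} we derive the three conclusions from a semisimplicity
property of their tensor products. Polarisations are the subject of
\S\ref{section:3}, and the semisimplicity property is established in
\S\ref{section:4}. The examples are found in \S\ref{section:5}.

\section{Linear complexes}\label{section:1}
In this section we fix notation and collect what we need from Koszul
duality. The field $k$ is algebraically closed of characteristic
different from two, and $\C=(\C,\otimes,\one)$ is a braided finite tensor
category over $k$, as in \cite{EGNO}. Recall that projective and
injective objects of $\C$ coincide and form a tensor ideal, and that left
and right duals are isomorphic.

Let $H$ be the even part of $\Ext^*_\C(\one,\one)$. We say that $\C$
satisfies \textbf{Fg} if $H$ is Noetherian and each $\Ext^*_\C(X,Y)$ is a
finitely generated $H$-module. In that case $V(X)$ denotes the set of
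maximal ideals of $H$ in the support of $\Ext^*_\C(X,X)$. We identify
these with homomorphisms $x\colon H\to k$. If $S$ is the direct sum of
the simple objects, then $V(X)$ is also the support of $\Ext^*_\C(X,S)$.
Moreover $V(X\otimes Y)\subseteq V(X)\cap V(Y)$, and every closed
homogeneous subvariety is of the form $V(X)$; see \cite{BKSS,BPW1,BPW2}.
Since $X$ is a direct summand of $X\otimes X^*\otimes X$, we have
$V(X^*)=V(X)$.

Let $S_1=\one,S_2,\ldots,S_n$ be the simple objects, with projective
covers $P_i$. Put $P=\bigoplus_i P_i$ and $\L=\End_\C(P)$, and let $e_i$
be the projection onto $P_i$. For a module $M=\bigoplus_i e_iM$ over
$\bigoplus_i ke_i$ we write $P[M]=\bigoplus_i P_i\otimes_k e_iM$. If $M$
and $M'$ are finite dimensional, then
\[\Hom_\C(P[M],P[M'])=\bigoplus_{i,j}e_j\L e_i\otimes_k\Hom_k(e_iM,e_jM').\]
The following is in force throughout the paper.

\begin{assumption}\label{ass:koszul}
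\begin{enumerate}[(1)]
\item The algebra $\L$ is symmetric and has a Koszul grading
  $\L=\bigoplus_{r\geqslant0}\L_r$ with $\L_0=\bigoplus_i ke_i$.
\item The quiver of $\L$ is bipartite. Thus there are signs $\gamma_i$,
  with $\gamma_1=1$, such that $\gamma=\sum_i\gamma_ie_i$ anticommutes
  with $\L_1$.
\item For some isomorphism $P^*\simeq P$ which permutes the $P_i$, the
  anti-automorphism $f\mapsto f^*$ of $\L$ preserves the grading.
\end{enumerate}
\end{assumption}

Choose a basis of $\L_1$ consisting of elements $a$ of the spaces
$e_j\L_1e_i$. Let $E$ be the graded algebra generated over $\L_0$ by
elements $\theta_a\in e_jEe_i$ of degree one, with the relations
expressing that
\[\theta=\sum_a a\otimes\theta_a\]
has square zero. This is the quadratic dual of $\L$. For a left
$E$-module $M$, the pair $(P[M],\theta)$ is a complex which is
$\Z/2$-graded by $\gamma$. We denote it again by $P[M]$. If $M$ is a
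graded module, then $P[M]$ is a $\Z$-graded complex as well.

We use the following standard consequences of Koszulity \cite[\S2]{BGS}.
The complex $I_i=P[Ee_i]$ is a minimal injective resolution of $S_i$, and
$I=P[E]$ is one of $S$. Right multiplication identifies $E^\op$ with
$\Ext^*_\C(S,S)$, and $E$ has finite global dimension. The action of $H$
on $\Ext^*_\C(S,S)$ is given by a homomorphism from $H$ to the centre of
$E$. By (2) the algebra $e_1Ee_1$ lies in even degrees, so
$H\simeq e_1Ee_1$. Each finite dimensional simple $E$-module therefore
has a \emph{central character} $x\colon H\to k$.

By a \emph{periodic complex} we mean a $\Z/2$-graded complex. Let
$\K(\C)$ be the homotopy category of periodic complexes over $\C$. It is
a rigid braided triangulated category with shift $\Sigma$. The complexes
of projective objects form a tensor ideal $\K$. We also use the homotopy
category $\K^\infty$ of periodic complexes whose terms are arbitrary
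direct sums of the $P_i$. A $\Z$-graded complex is viewed as a periodic
one by taking direct sums.

\begin{defin}
  An object of $\K$ is \emph{simple} if it is isomorphic to $P[M]$ or
  $\Sigma P[M]$ for a finite dimensional simple $E$-module $M$. It is
  \emph{semisimple} if it is a finite direct sum of simple objects. The
  central character of a simple object is that of $M$.
\end{defin}

Suppose that a $\Z/2$-graded $\L_0$-module $M$ and a differential in
$\L_1\otimes\End_k(M)$ make $P[M]$ a periodic complex. The product of
$\gamma$ with the grading operator then commutes with $E$, so the complex
has the form $P[M']\oplus\Sigma P[M'']$. In particular it is semisimple
when $M$ is a finite dimensional semisimple $E$-module.

\begin{lem}\label{lem:basic}
\begin{enumerate}[\rm(a)]
\item The complex $\Hom_\C(S_i,P[M])$ equals $e_iM$ with zero
  differential. An object $N$ of $\K$ is zero if and only if
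  $\Hom_\C(S,N)$ is acyclic.
\item A simple object of $\K$ has a local endomorphism ring, and its dual
  is simple.
\item For $N$ in $\K$ there is a linear form $t_N$ on $\End_\K(N)$ such
  that $(g,f)\mapsto t_N(gf)$ is a perfect pairing between
  $\Hom_{\K(\C)}(Z,N)$ and $\Hom_{\K(\C)}(N,Z)$ for all $Z$ in $\K(\C)$.
\end{enumerate}
\end{lem}
\begin{proof}
  (a) The socle of $P_i$ is $S_i$, and it is killed by the radical of
  $\L$. Every object of $\K$ is isomorphic to a complex whose
  differential lies in the radical.

  (b) The $\L_0$-component of a chain endomorphism of $P[M]$ is an
  endomorphism of the $E$-module $M$, hence a scalar. Null homotopic maps
  lie in the radical. This gives the first claim. By
  Assumption~\ref{ass:koszul}(3) the dual of $P[M]$ has its differential
  in $\L_1\otimes\End_k(M^*)$, and submodules of $M^*$ correspond to
  quotients of $M$.

  (c) A symmetrising form on $\L$ gives traces on the endomorphism rings
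  of projective objects $Q$, which put $\Hom_\C(X,Q)$ and $\Hom_\C(Q,X)$
  in duality for all $X$ in $\C$. Take for $t_N$ the alternating sum of
  the traces. Then the two Hom complexes are dual to each other.
\end{proof}

Next we show that simple objects with different central characters do not
interact.

\begin{lem}\label{lem:character}
  If $N$ and $N'$ are simple objects of $\K$ with different central
  characters, then $N\otimes N'=0$.
\end{lem}
\begin{proof}
  Let $\iota_i\colon S_i\to I_i$ be the inclusion. For $N$ in
  $\K^\infty$ the map $\iota_1\otimes N\colon N\to I_1\otimes N$ is a
  homotopy equivalence. Indeed, its cone is $C\otimes N$, where $C$ is
  acyclic and bounded below. Tensoring $C$ with a term of $N$ gives a
  contractible complex. If $s$ is a contraction and $d$ is the total
  differential, then $sd+ds-1$ lowers the degree in $C$, so $sd+ds$ is
  invertible.

  A homogeneous element $\zeta$ of $H$ is a chain map $\one\to I_1$.
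  Define a natural endomorphism of $N$ by
  \[\zeta_N=(\iota_1\otimes N)^{-1}\circ(\zeta\otimes N).\]
  For $N$ and $N'$ in $\K$ we have $\zeta_{N\otimes N'}=\zeta_N\otimes N'$
  by definition. Naturality with respect to the braiding then gives
  $\zeta_{N\otimes N'}=N\otimes\zeta_{N'}$.

  Let $M$ be a finite dimensional simple module with central character
  $x$. The map $\zeta_{I_i}\iota_i$ represents the class
  $\zeta\otimes S_i$, so it is the element $\zeta e_i$ of
  $\Hom_\C(S_i,I_i)=e_iEe_i$. Any $m\in e_iM$ defines a chain map
  $I_i\to P[M]$, whose composite with $\iota_i$ is $m\colon S_i\to P[M]$.
  By naturality $\zeta_{P[M]}\circ m=x(\zeta)m$. Hence
  $\zeta_{P[M]}-x(\zeta)$ kills the socle, and is nilpotent.

  Now let $N$ and $N'$ have central characters $x\neq x'$, and choose
  $\zeta$ with $x(\zeta)\neq x'(\zeta)$. Both
  $\zeta_{N\otimes N'}-x(\zeta)$ and $\zeta_{N\otimes N'}-x'(\zeta)$ are
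  nilpotent, so $N\otimes N'=0$.
\end{proof}

The last preliminary result uses the counting argument of Regev
\cite{Re}.

\begin{lem}\label{lem:pi}
  The algebra $E$ satisfies a polynomial identity.
\end{lem}
\begin{proof}
  The object $A=S\otimes S^*$ is an algebra in $\C$, and
  $\Ext^*_\C(S,S)\simeq\Ext^*_\C(\one,A)$ as algebras. For a permutation
  $\sigma$ of $r$ letters, let $\mu_\sigma\colon A^{\otimes r}\to A$ be a
  braid lifting $\sigma$ followed by the multiplication. For homogeneous
  classes $f_1,\ldots,f_r$, naturality of the braiding gives
  \[f_{\sigma(1)}\cdots f_{\sigma(r)}
    =\pm\,\mu_\sigma\circ(f_1\otimes\cdots\otimes f_r),\]
  where the sign depends only on $\sigma$ and on the parities of the
  $f_i$. The length of $A^{\otimes r}$ grows at most exponentially, so
  $\dim\Hom_\C(A^{\otimes r},A)\leqslant c^r$ for a constant $c$. Once
  $r!>2^rc^r$, there is a non-trivial linear relation between the maps
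  $\pm\mu_\sigma$ which holds for all $2^r$ choices of parities. It is a
  multilinear identity.
\end{proof}

\section{Support varieties from semisimplicity}\label{section:2}
Here we obtain finite generation, the tensor product property and the
classification of thick ideals from a single condition. It is added to
Assumption~\ref{ass:koszul} for this section.

\begin{assumption}\label{ass:ss}
  The tensor product of two simple objects of $\K$ is semisimple.
\end{assumption}

Let $M$ be a finite dimensional simple $E$-module with $e_1M\neq0$ and
central character $x$. Then $e_1M$ is a simple module over $e_1Ee_1=H$.
It is therefore one dimensional, and $M$ is determined by $x$. We write
$K_x=P[M]$. By Lemma~\ref{lem:basic} there are non-zero morphisms
\[\eta_x\colon\one\to K_x\qquad\text{and}\qquad
  \varepsilon_x\colon K_x\to\one,\]
unique up to scalars. No other simple object admits a non-zero morphism
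from or to $\one$. For the character $0$ which kills $H^{>0}$ we have
$K_0=P_1$.

\begin{lem}\label{lem:split}
  Let $N$ be a simple object with central character $x$. Then $K_x$
  exists, the morphism $\eta_x\otimes N$ is a split monomorphism, and
  $\varepsilon_x\otimes N$ is a split epimorphism.
\end{lem}
\begin{proof}
  The object $N\otimes N^*$ is semisimple. Hence the coevaluation
  $\coev_N\colon\one\to N\otimes N^*$ is a sum of morphisms, each of
  which factors through some $\eta_y$. The identity of $N$ factors
  through $\coev_N\otimes N$, and $\End_\K(N)$ is local. It follows that
  $\eta_y\otimes N$ is a split monomorphism for some $y$. Then
  $K_y\otimes N\neq0$, so $y=x$ by Lemma~\ref{lem:character}. The same
  argument applied to the evaluation gives the claim for $\varepsilon_x$.
\end{proof}

This already yields finite generation.

\begin{thm}\label{thm:fg}
  The category $\C$ satisfies \textbf{Fg}.
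\end{thm}
\begin{proof}
  The algebra $\bar E=E/H^{>0}E$ is finitely generated and satisfies a
  polynomial identity by Lemma~\ref{lem:pi}. Hence its simple modules are
  finite dimensional \cite[Chapter~13]{MR} and its Jacobson radical is
  nilpotent \cite{Br}.

  Let $M$ be a simple $\bar E$-module. By Lemma~\ref{lem:split} the
  complex $P[M]$ is a direct summand of $P_1\otimes P[M]$ in $\K$. The
  cycles, the boundaries and the homology of the latter complex are
  projective, so it is isomorphic to a complex with zero differential.
  Thus $P[M]$ is isomorphic to some $P_i$ or $\Sigma P_i$, and $E^{>0}$
  kills $M$. It follows that $\bar E^{>0}$ is nilpotent, so $\bar E$ is
  finite dimensional.

  By the graded Nakayama Lemma, $E$ is a finitely generated $H$-module.
  The Artin--Tate Lemma shows that $H$ is a finitely generated algebra.
  Induction on the lengths of $X$ and $Y$ now shows that
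  $\Ext^*_\C(X,Y)$ is finitely generated over $H$.
\end{proof}

In particular all simple $E$-modules are finite dimensional. They detect
support varieties in the following way.

\begin{lem}\label{lem:detect}
  Let $X$ be in $\C$. Then $x\in V(X)$ if and only if $X\otimes N\neq0$
  in $\K$ for some simple object $N$ with central character $x$.
\end{lem}
\begin{proof}
  Put $Z=X^*\otimes S$, so that $V(Z)=V(X)$, and let $D=\Hom_\C(Z,I)$.
  This is a differential graded right $E$-module with cohomology
  $\Ext^*_\C(Z,S)$. A composition series of $Z$ gives a finite filtration
  of $D$ with subquotients of the form $e_iE$. By
  Lemma~\ref{lem:basic}(a) and adjunction, $X\otimes P[M]$ is zero if and
  only if $\Hom_\C(Z,P[M])=D\otimes_EM$ is acyclic.

  If $x\notin V(Z)$, choose a homogeneous $\zeta$ with $x(\zeta)\neq0$
  which kills the cohomology of $D$. Then $D[\zeta^{-1}]$ is acyclic and
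  semi-projective over $E[\zeta^{-1}]$, hence contractible. Therefore
  $D\otimes_EM$ is acyclic whenever $M$ has central character $x$.

  Conversely, suppose that $D\otimes_EM$ is acyclic for all simple $M$
  with central character $x$. Since $E/x^rE$ has finite length, $D/x^rD$
  is acyclic for all $r$. So is the inverse limit, which is the $x$-adic
  completion of $D$. Completion is exact on finitely generated
  $H$-modules, and we obtain $x\notin V(Z)$.
\end{proof}

The next result is the source of both remaining conclusions.

\begin{prop}\label{prop:coev}
  Let $Y$ be in $\C$ and $x\in V(Y)$. For every simple object $N$ with
  central character $x$, the morphism
  $\coev_Y\otimes N\colon N\to Y\otimes Y^*\otimes N$ is a split
  monomorphism in $\K$.
\end{prop}
\begin{proof}
  Choose a simple object $N'$ with central character $x$ such that
  $Y\otimes N'\neq0$. By Lemma~\ref{lem:split} the morphism
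  $\varepsilon_x\otimes Y\otimes N'$ is a split epimorphism onto a
  non-zero object, so $\varepsilon_x\otimes Y\neq0$. Its adjoint
  $\coev_Y\circ\,\varepsilon_x\colon K_x\to Y\otimes Y^*$ is then
  non-zero as well. By Lemma~\ref{lem:basic}(c) there is a morphism
  $g\colon Y\otimes Y^*\to K_x$ with
  $g\circ\coev_Y\circ\,\varepsilon_x\neq0$. Hence $g\circ\coev_Y$ is a
  non-zero multiple of $\eta_x$. Since $\eta_x\otimes N$ is a split
  monomorphism, so is $\coev_Y\otimes N$.
\end{proof}

\begin{thm}\label{thm:tpp}
  We have $V(X\otimes Y)=V(X)\cap V(Y)$ for all $X$ and $Y$ in $\C$.
\end{thm}
\begin{proof}
  Let $x\in V(X)\cap V(Y)$, and choose a simple object $N$ with central
  character $x$ such that $X\otimes N\neq0$. By
  Proposition~\ref{prop:coev} this is a direct summand of
  $X\otimes Y\otimes Y^*\otimes N$. Hence $X\otimes Y\otimes N\neq0$, and
  $x\in V(X\otimes Y)$ by Lemma~\ref{lem:detect}.
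\end{proof}

We end the section with the classification.

\begin{thm}\label{thm:class}
  Let $X$ and $Y$ be in $\C$ with $V(X)\subseteq V(Y)$. Then $X$ belongs
  to the thick tensor ideal of $\bfD^b(\C)$ generated by $Y$.
  Consequently, support varieties give a bijection between the thick
  tensor ideals of the stable category of $\C$ and the specialisation
  closed subsets of $\Proj H$.
\end{thm}
\begin{proof}
  Let $F$ be the complex $\one\to Y\otimes Y^*$ in degrees $0$ and $1$,
  and let $\xi\colon F\to\one$ be the projection. We write $\xi^r$ for
  $\xi^{\otimes r}$. The cone of $\xi^r$ lies in the thick ideal
  generated by $Y$. It is therefore enough to show that
  $\xi^r\otimes X=0$ in $\bfD^b(\C)$ for some $r$. We use repeatedly
  that if $\xi^r$ and $\xi^s$ vanish after tensoring with two vertices of
  a triangle, then $\xi^{r+s}$ vanishes after tensoring with the third.

  If $N$ is a simple object, then $\xi\otimes X\otimes N=0$ in $\K$. This
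  follows from Proposition~\ref{prop:coev} when the central character of
  $N$ lies in $V(Y)$, and from Lemma~\ref{lem:detect} otherwise. Hence
  \begin{equation}\label{eq:length}
    \xi^r\otimes X\otimes P[M]=0\quad\text{in $\K$, whenever }
    \dim_kM\leqslant r.
  \end{equation}

  Now let $M$ be a finitely generated graded $E$-module. It has a finite
  projective resolution, so the $\Z$-graded complex $P[M]$ has bounded
  cohomology. We prove by induction on the dimension of the support of
  $M$ that $\xi^r\otimes X\otimes P[M]=0$ in $\bfD^b(\C)$ for some $r$.
  The case $M=Ee_1$ is what we want. After filtering $M$, we may assume
  that it is a torsion free module over $H/\frakp$ for a homogeneous
  prime $\frakp$.

  Let $r$ be the number of generators of $M$ over $H$, and choose a
  quasi-isomorphism $T\to P[M]$ with $T$ bounded. The morphism
  $u_r=\xi^r\otimes X\otimes P[M]$ is represented by a cocycle $u$ in
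  \[C=\Hom_\C(F^{\otimes r}\otimes X\otimes T,\;X\otimes P[M]),\]
  which is a finitely generated $H/\frakp$-module. For a maximal ideal
  $x\supseteq\frakp$, the quotient $C/xC$ is obtained by replacing $M$ by
  $M/xM$. The image of $u$ in it factors through
  $\xi^r\otimes X\otimes P[M/xM]$, so it is a coboundary by
  \eqref{eq:length}. Thus the class of $u$ in $C/dC$ lies in $x(C/dC)$
  for all such $x$. By generic freeness this class is killed by a
  homogeneous element $\zeta\notin\frakp$. Writing $\zeta$ also for the
  endomorphism of $X\otimes P[M]$ given by multiplication on $M$, we have
  $\zeta u_r=0$.

  If $\zeta$ has degree zero we are done. Otherwise $M/\zeta M$ has
  smaller support, so $\xi^s\otimes X\otimes P[M/\zeta M]=0$ for some
  $s$. The triangle given by $0\to M\to M\to M/\zeta M\to0$ shows that
  $u_s=\zeta v$ for some $v$. Omitting shifts, we get
  \[u_{r+s}=\zeta v\circ(\xi^r\otimes\id)
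           =\zeta u_r\circ(\id\otimes v)=0.\]
  This completes the induction.

  The stable category is the quotient of $\bfD^b(\C)$ by the perfect
  complexes. The last assertion follows from the first, since $\Proj H$
  is Noetherian and each of its closed subsets is a support variety.
\end{proof}

\section{Polarisations and harmonic modules}\label{section:3}
From now on $k=\bbC$. In this section we define polarisations and use
them to characterise the semisimple $E$-modules. Inner products are
positive definite and Hermitian.

First we fix notation. An isomorphism
$P_i\otimes P_j\simeq P[U(i,j)]$ for each pair $(i,j)$ gives
$P\otimes P\simeq P[U]$ with $U=\bigoplus_{i,j}U(i,j)$. The tensor
product of morphisms then defines a homomorphism of algebras
\[\Delta\colon\L\otimes\L\to\End_\C(P[U])
  \subseteq\L\otimes\End_\bbC(U).\]
For $f$ in $\End_\C(P[U])$ we write $f=\sum_rf_r$ with $f_r$ in
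$\L_r\otimes\End_\bbC(U)$. We view $f_0$ as an endomorphism of the
$\L_0$-module $U$.

\begin{defin}\label{def:pol}
  A \emph{polarisation} of $\C$ consists of a central element $w\in\L_2$,
  a degree preserving antilinear anti-automorphism $\tau$ of $\L$ with
  \[\tau(e_i)=e_i,\qquad\tau(w)=-w,\qquad\tau^2=(-1)^r\text{ on }\L_r,\]
  and the following further data.
  \begin{enumerate}
  \item[(P1)] A linear form $\int$ on $\L$ such that
    $(p,q)\mapsto\int pq$ is non-degenerate and
    $\int pq=(-1)^r\int qp$ for $p\in\L_r$. On each block of $\L$ it is
    concentrated in an even degree $2m$. For $r=1,2$ with $r\leqslant m$
    we require
    \[\int\tau(p)\,p\,w^{m-r}>0\]
    for all non-zero $p\in\L_r$ in that block with $w^{m-r+1}p=0$.
  \item[(P2)] Isomorphisms $P_i\otimes P_j\simeq P[U(i,j)]$ with graded
    $\L_0$-modules $U(i,j)$ such that $\Delta$ preserves the total
    degree, and an inner product on $U$ for which the spaces
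    $e_lU(i,j)^s$ are orthogonal. Put $L=\Delta(w\otimes1+1\otimes w)_0$.
    We require that $[L,L^*]$ is multiplication by $s$ on $U^s$, and that
    \[\Delta\circ(\tau\otimes\tau)=(\tau\otimes\tau_U)\circ\Delta,\]
    where $\tau_U(f)=Wf^*W^{-1}$ and $W=\exp(L)\exp(-L^*)\exp(L)$.
  \end{enumerate}
\end{defin}

\begin{remark}
  Condition (P1) consists of the Hodge--Riemann relations for $\L$ in
  degrees one and two, with the Weil operator absorbed into $\tau$. In
  (P2) the operators $L$ and $L^*$ generate an action of $\sltwo$, and
  $W$ is the Weyl element, which is unitary. In particular
  $L^s\colon U^{-s}\to U^s$ is bijective. The form
  $(u,v)=\langle u,W^{-1}v\rangle$ pairs $U^s$ with $U^{-s}$, and
  $\tau_U$ is the adjoint with respect to it. For primitive $u\in U^{-s}$
  we have $(u,L^su)=s!\langle u,u\rangle$. So (P2) is the relative hard
  Lefschetz theorem together with the relative Hodge--Riemann relations.
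\end{remark}

Fix a polarisation. By (P1) the form $\int\tau(a)\,b\,w^{m-1}$ is an
inner product on the degree one part of each block, and the spaces
$e_j\L_1e_i$ are orthogonal. We take the basis of $\L_1$ used in
\S\ref{section:1} to be orthonormal.

Let $M$ be a finite dimensional $E$-module with an inner product for
which the $e_iM$ are orthogonal. Extend $\tau$ to $\End_\C(P[M])$ by
taking adjoints on $\End_\bbC(M)$, and put
\[\bar\theta=\tau(\theta)=\sum_a\tau(a)\otimes\theta_a^*.\]
Then $\bar\theta^2=0$ and $\tau(\bar\theta)=-\theta$. We call the inner
product \emph{harmonic} if $\theta\bar\theta+\bar\theta\theta=0$.

\begin{prop}\label{prop:harmonic}
  A finite dimensional $E$-module is semisimple if and only if it has a
  harmonic inner product.
\end{prop}
\begin{proof}
  We may assume that $M$ belongs to one block and that $m\geqslant1$. Put
  $\beta=\theta\bar\theta+\bar\theta\theta$. Applying $\int$ to the first
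  tensor factor of $\beta w^{m-1}$ gives
  \[\mu=\sum_a(\theta_a^*\theta_a-\theta_a\theta_a^*).\]
  Since $\int$ puts $\L_0$ and the top degree in duality, $\mu=0$ holds
  if and only if $\beta w^{m-1}=0$. By the theorem of King
  \cite[\S6]{Ki}, for the zero stability parameter, a representation of a
  quiver is semisimple if and only if it has an inner product with
  $\mu=0$. So a module with a harmonic inner product is semisimple.

  Conversely, suppose that $\mu=0$. If $m=1$ then $\beta=0$, so let
  $m\geqslant2$. The matrix entries $\beta_{pq}\in\L_2$ of $\beta$ in an
  orthonormal basis of $M$ are killed by $w^{m-1}$. Write
  $T(f)=(\int\otimes\Tr)(fw^{m-2})$. Then
  \[T(\tau(\beta)\beta)
    =\sum_{p,q}\int\tau(\beta_{pq})\beta_{pq}w^{m-2},\]
  and by (P1) this is positive unless $\beta=0$. On the other hand
  $\tau(\beta)=-\beta$, and $\theta^2=\bar\theta^2=0$ gives
  \[T(\beta^2)=T(\theta\bar\theta\theta\bar\theta)
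              +T(\bar\theta\theta\bar\theta\theta).\]
  The two terms cancel, because moving $\theta$ from the front to the
  back changes the sign of $T$. Hence $\beta=0$.
\end{proof}

\section{The decomposition theorem}\label{section:4}
We now show that a polarisation implies Assumption~\ref{ass:ss}. Let $M$
and $M'$ be simple $E$-modules, finite dimensional and equipped with
harmonic inner products, and let $\theta$ and $\theta'$ be the
corresponding differentials. We write $\{f,g\}=fg+gf$.

We have $P[M]\otimes P[M']\simeq P[\U]$, where
\[\U=\bigoplus_{i,j}U(i,j)\otimes e_iM\otimes e_jM'.\]
The space $\U$ inherits an inner product. It also inherits a grading and
an action of $\sltwo$ from $U$. The map $\Delta$ extends to a
homomorphism
\[\Delta\colon\End_\C(P[M])\otimes\End_\C(P[M'])\to\End_\C(P[\U])\]
which preserves degrees and commutes with $\tau$. Here $\tau$ acts on
$\End_\bbC(\U)$ by $f\mapsto Wf^*W^{-1}$. Consider the elements
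\[\delta=\Delta(\theta\otimes1+\gamma\otimes\theta'),\quad
  \bar\delta=\Delta(\bar\theta\otimes1+\gamma\otimes\bar\theta'),\quad
  \ell=\Delta(w\otimes1+1\otimes w)\]
of total degrees $1$, $1$ and $2$. The first is the differential of
$P[M]\otimes P[M']$. Since $\gamma$ anticommutes with $\L_1$ and the
inner products are harmonic, we have
\begin{equation}\label{eq:relations}
  \delta^2=\bar\delta^2=\{\delta,\bar\delta\}=0,\qquad
  [\ell,\delta]=[\ell,\bar\delta]=0.
\end{equation}
Moreover $\tau(\delta)=\bar\delta$ and $\tau(\bar\delta)=-\delta$. Put
$\partial=\delta_0$ and $\dbar=\bar\delta_0$. These are anticommuting
differentials of degree one on $\U$ which commute with $L=\ell_0$.

\begin{lem}\label{lem:kahler}
  We have $\{\partial,\dbar^*\}=0$ and
  $\{\partial,\partial^*\}=\{\dbar,\dbar^*\}$. The latter operator
  $\square$ commutes with $\sltwo$.
\end{lem}
\begin{proof}
  An operator $A$ of degree one which commutes with $L$ is a highest
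  weight vector in a two dimensional representation of $\sltwo$. Hence
  $W^{-1}AW=[L^*,A]$ and $[L,[L^*,A]]=A$. From $\tau(\partial)=\dbar$ and
  $\tau(\dbar)=-\partial$ we obtain the K\"ahler identities
  \[\partial^*=[L^*,\dbar],\qquad\dbar^*=-[L^*,\partial].\]
  Applying $\ad L^*$ to $\partial^2=0$ and to $\{\partial,\dbar\}=0$
  gives the two equalities. Finally
  $[L,\square]=\{\partial,[L,\partial^*]\}=\{\partial,\dbar\}=0$, and
  $\square$ is self-adjoint.
\end{proof}

Let $\H=\Ker\square$, let $\pi$ be the orthogonal projection onto $\H$,
and let $G$ be the operator which is zero on $\H$ and inverse to
$\square$ on $\H^\perp$. Then $\pi$ and $G$ commute with $\sltwo$, with
$\L_0$, and with $\partial$, $\dbar$ and their adjoints. The products of
$\pi$ with these four operators vanish. Put $\vartheta=\pi\delta_1\pi$.

\begin{lem}\label{lem:deligne}
  The element $\vartheta$ commutes with $\sltwo$ and has square zero, and
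  $P[M]\otimes P[M']$ is isomorphic to $(P[\H],\vartheta)$ in $\K$.
\end{lem}
\begin{proof}
  The operator $\kappa=\partial^*G$ has degree $-1$ and satisfies
  $\{\partial,\kappa\}=1-\pi$. The difference
  $\delta_+=\delta-\partial$ lies in the radical. By the homological
  perturbation lemma, $(P[\U],\delta)$ is homotopy equivalent to
  $(P[\H],\delta')$, where
  \[\delta'=\pi\delta_+(1+\kappa\delta_+)^{-1}\pi.\]
  The mutually inverse equivalences are $(1+\kappa\delta_+)^{-1}\pi$ and
  $\pi(1+\delta_+\kappa)^{-1}$, and they have total degree zero. Thus
  $\delta'$ has total degree one, with $\delta'_0=0$ and
  $\delta'_1=\vartheta$. Composing $\ell$ with the equivalences gives an
  element $\ell'$ of total degree two with $[\ell',\delta']=0$ and
  $\ell'_0=L|_\H$.

  The algebra $\End_\C(P[\H])$ is a finite dimensional representation of
  $\sltwo$, so it is the direct sum of $\Im\ad L$ and $\Ker\ad L^*$. The
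  component $\ell'_r$ has weight $2-r$. Conjugation by an even element
  $1+g$, where $g\in\L_r\otimes\End_\bbC(\H)$ has weight $-r$, adds
  $[g,L]$ to $\ell'_r$. It does not change the lower components of
  $\ell'$, nor $\delta'_0$ and $\delta'_1$. Doing this for
  $r=1,2,\ldots$ in turn, we may assume that $[L^*,\ell'_r]=0$ for all
  $r\geqslant1$.

  The first component of $[\ell',\delta']=0$ reads $[L,\vartheta]=0$. As
  $\vartheta$ has weight zero, it commutes with $\sltwo$. Let
  $r\geqslant2$ and suppose that $\delta'_s=0$ for $2\leqslant s<r$. The
  $r$th component of the same equation is
  \[[L,\delta'_r]+[\ell'_{r-1},\vartheta]=0.\]
  The first term lies in $\Im\ad L$ and the second in $\Ker\ad L^*$, so
  both vanish. Since $\delta'_r$ has negative weight $1-r$, it follows
  that $\delta'_r=0$. Hence $\delta'=\vartheta$.
\end{proof}

In this way $\H$ becomes an $E$-module. It remains to see that it is
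semisimple.

\begin{lem}\label{lem:Hharmonic}
  The inner product on the $E$-module $\H$ is harmonic.
\end{lem}
\begin{proof}
  The unitary operator $W$ commutes with $\pi$ and with $\vartheta$.
  Therefore the conjugate of $\vartheta$ in the sense of
  \S\ref{section:3} is
  $\bar\vartheta=\tau(\vartheta)=\pi\bar\delta_1\pi$. The first and
  second components of \eqref{eq:relations} give
  \begin{gather}
    \{\partial,\delta_1\}=\{\dbar,\bar\delta_1\}=0,\qquad
    \{\partial,\bar\delta_1\}+\{\dbar,\delta_1\}=0,\label{eq:first}\\
    \{\delta_1,\bar\delta_1\}+\{\partial,\bar\delta_2\}
      +\{\dbar,\delta_2\}=0.\label{eq:second}
  \end{gather}
  By \eqref{eq:second} we have $\pi\{\delta_1,\bar\delta_1\}\pi=0$. With
  $A=(1-\pi)\delta_1\pi$ and $\bar A=(1-\pi)\bar\delta_1\pi$ this says
  \[\{\vartheta,\bar\vartheta\}=-\pi(\delta_1\bar A+\bar\delta_1A).\]

  By \eqref{eq:first} we have $\partial A=0$, $\dbar\bar A=0$ and
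  $\partial\bar A+\dbar A=0$. Put $g'=\partial^*GA$, so that
  $\partial g'=A$. Then $B=\bar A-\dbar g'$ is killed on the left by
  $\pi$, $\partial$ and $\dbar$. Put $g''=\dbar^*GB$. By
  Lemma~\ref{lem:kahler} we have $\dbar g''=B$ and $\partial g''=0$.
  Hence $g=g'+g''$ satisfies $A=\partial g$ and $\bar A=\dbar g$. Using
  \eqref{eq:first} once more, we find
  \[\{\vartheta,\bar\vartheta\}
    =-\pi(\delta_1\dbar+\bar\delta_1\partial)g
    =\pi(\dbar\delta_1+\partial\bar\delta_1)g=0.\qedhere\]
\end{proof}

Combining Proposition~\ref{prop:harmonic} with
Lemmas~\ref{lem:deligne} and~\ref{lem:Hharmonic} gives the decomposition
theorem.

\begin{thm}\label{thm:decomposition}
  If $\C$ has a polarisation, then the tensor product of two semisimple
  objects of $\K$ is semisimple.\qed
\end{thm}

Theorems~\ref{thm:fg}, \ref{thm:tpp} and~\ref{thm:class} now apply, and
we obtain the result announced in the introduction.

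\begin{cor}\label{cor:main}
  Let $\C$ be a braided finite tensor category over $\bbC$ which
  satisfies Assumption~\ref{ass:koszul} and has a polarisation.
  \begin{enumerate}[\rm(a)]
  \item The category $\C$ satisfies \textbf{Fg}.
  \item $V(X\otimes Y)=V(X)\cap V(Y)$ for all $X$ and $Y$ in $\C$.
  \item The thick tensor ideals of the stable category of $\C$ correspond
    bijectively to the specialisation closed subsets of $\Proj H$.\qed
  \end{enumerate}
\end{cor}

\section{Examples}\label{section:5}
In this section we check the axioms in two cases. They show that
Definition~\ref{def:pol} is the usual Hodge theory of a flat torus when
$\L$ comes from an exterior algebra.

\begin{example}\label{exam:exterior}
  Let $R$ be the exterior algebra on a space $V$ with basis
  $x_1,y_1,\ldots,x_m,y_m$, viewed as a Hopf superalgebra with $V$
  primitive. Let $\C$ be the category of finite dimensional
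  $R$-supermodules with even morphisms. A projective object has the form
  $R\otimes N$ for a superspace $N$. The morphisms
  $R\otimes N\to R\otimes N'$ are the even elements of
  $R^\op\otimes\Hom_\bbC(N,N')$, where $R^\op$ acts by right
  multiplication. Taking $N=\bbC^{1|1}$ gives $\L$, with $\gamma$ the
  parity operator of $N$. Assumption~\ref{ass:koszul} is clear.

  In the exterior algebra $R^\op$ put $w=\sum_ix_iy_i$,
  $\tau(x_i)=-y_i$ and $\tau(y_i)=x_i$, and let $\int$ be the form on the
  top degree with $\int w^m=1$. Extend $\tau$ and $\int$ to $\L$ by the
  conjugate transpose and the trace on $\End_\bbC(N)$. Then (P1) is the
  classical statement for a symplectic vector space.

  Identify $R\otimes R$ with the exterior algebra on elements $v_1$ and
  $v_2$ for $v\in V$, and let $R_\pm$ be the subalgebra generated by the
  $v_\pm=(v_1\pm v_2)/\sqrt2$. Then $R_+$ is the image of the coproduct
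  and $R\otimes R=R_+R_-$. So we may take $U=R_-\otimes N\otimes N$,
  graded by the degree in $R_-$ minus $m$, with the monomials as an
  orthonormal basis. Let $\rho$ be the parity operator of $R_-$, and let
  $r_v$ be right multiplication by $v_-$. For $a=v\otimes\varphi$ in
  $\L_1$ we have
  \begin{align*}
    \Delta(a\otimes1)&=\tfrac12\,v\otimes(\rho\otimes\varphi\otimes1)
      +\tfrac1{\sqrt2}\,1\otimes(r_v\otimes\varphi\otimes1),\\
    \Delta(\gamma\otimes a)&=\tfrac12\,v\otimes(\rho\otimes1\otimes\varphi)
      -\tfrac1{\sqrt2}\,1\otimes(r_v\otimes1\otimes\varphi).
  \end{align*}
  It follows that $L=\sum_ir_{x_i}r_{y_i}$. The Clifford relations show
  that $[L,L^*]$ is the grading operator, and that
  \[[L^*,r_{x_i}]=r_{y_i}^*,\qquad[L^*,r_{y_i}]=-r_{x_i}^*.\]
  Hence $\tau_U(r_v)=r_{\tau(v)}$. Since also $\tau_U(\rho)=\rho$,
  condition (P2) holds.
\end{example}

\begin{example}\label{exam:sf}
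  The category of symplectic fermions \cite{Ru} is obtained from the
  previous one by adding a simple projective object $T$ and its parity
  shift, with a different braiding. Tensoring a supermodule with $T$
  gives $T$ tensored with the underlying superspace, and
  $T\otimes T\simeq R$. The new multiplicity spaces are therefore either
  concentrated in degree zero, or of the form $R\otimes N$ with $\L$
  acting by right multiplication. The identities above verify (P2) for
  them. So this category, whose semisimple objects are not closed under
  tensor products, is polarised as well.
\end{example}

\begin{remark}
  In a ribbon category the natural candidate for $w$ is a multiple of the
  logarithm of the unipotent part of the twist. The spaces $U(i,j)$ then
  play the part of nearby cycles for the braid group representations of
  $\C$, and (P2) has the shape of a polarised limit Hodge structure. This
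  suggests that polarisations exist for small quantum groups, and perhaps
  for all Koszul modular categories over $\bbC$. Neither statement is
  proved here.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AHL} O. Amini, J. Huh and M. Larson, \emph{A decomposition
  theorem for Lefschetz modules}, arXiv:2511.02026.
\bibitem{BGS} A. Beilinson, V. Ginzburg and W. Soergel, \emph{Koszul
  duality patterns in representation theory}, J. Amer. Math. Soc. 9
  (1996), 473--527.
\bibitem{BC} D. J. Benson and J. F. Carlson, \emph{Nilpotent elements in
  the Green ring}, J. Algebra 104 (1986), 329--350.
\bibitem{BCR} D. J. Benson, J. F. Carlson and J. Rickard, \emph{Thick
  subcategories of the stable module category}, Fund. Math. 153 (1997),
  59--80.
\bibitem{BW} D. J. Benson and S. Witherspoon, \emph{Examples of support
  varieties for Hopf algebras with noncommutative tensor products}, Arch.
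  Math. 102 (2014), 513--520.
\bibitem{BPW1} P. A. Bergh, J. Y. Plavnik and S. Witherspoon,
  \emph{Support varieties for finite tensor categories: complexity,
  realization, and connectedness}, J. Pure Appl. Algebra 225 (2021),
  106705.
\bibitem{BPW2} P. A. Bergh, J. Y. Plavnik and S. Witherspoon,
  \emph{Support varieties for finite tensor categories: the tensor
  product property}, Ann. Represent. Theory 1 (2024), 539--566.
\bibitem{BPW3} P. A. Bergh, J. Y. Plavnik and S. Witherspoon,
  \emph{Support varieties without the tensor product property}, Bull.
  London Math. Soc. 56 (2024), 2150--2161.
\bibitem{Br} A. Braun, \emph{The nilpotency of the radical in a finitely
  generated PI ring}, J. Algebra 89 (1984), 375--396.
\bibitem{BKSS} A. B. Buan, H. Krause, N. Snashall and \O. Solberg,
  \emph{Support varieties -- an axiomatic approach}, Math. Z. 295 (2020),
  395--426.
\bibitem{De} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de
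  d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES 35
  (1968), 107--126.
\bibitem{EW} B. Elias and G. Williamson, \emph{The Hodge theory of
  Soergel bimodules}, Ann. of Math. 180 (2014), 1089--1136.
\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik,
  \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc.,
  2015.
\bibitem{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories},
  Mosc. Math. J. 4 (2004), 627--654.
\bibitem{FP} E. M. Friedlander and J. Pevtsova, \emph{$\Pi$-supports for
  modules for finite group schemes}, Duke Math. J. 139 (2007), 317--368.
\bibitem{FS} E. M. Friedlander and A. Suslin, \emph{Cohomology of finite
  group schemes over a field}, Invent. Math. 127 (1997), 209--270.
\bibitem{Go} P. Godfard, \emph{Hodge structures on conformal blocks},
  preprint, 2024.
\bibitem{GN} F. Guill\'en and V. Navarro Aznar, \emph{Sur le th\'eor\`eme
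  local des cycles invariants}, Duke Math. J. 61 (1990), 133--155.
\bibitem{Ki} A. D. King, \emph{Moduli of representations of finite
  dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.
\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative
  Noetherian rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.
\bibitem{NVY} D. K. Nakano, K. B. Vashaw and M. T. Yakimov, \emph{On the
  spectrum and support theory of a finite tensor category},
  arXiv:2112.11170.
\bibitem{Ne} A. Neeman, \emph{The chromatic tower for $D(R)$}, Topology
  31 (1992), 519--532.
\bibitem{NP} C. Negron and J. Pevtsova, \emph{Hypersurface support and
  prime ideal spectra for stable categories}, arXiv:2101.00141.
\bibitem{Re} A. Regev, \emph{Existence of identities in $A\otimes B$},
  Israel J. Math. 11 (1972), 131--152.
\bibitem{Ru} I. Runkel, \emph{A braided monoidal category for free
  super-bosons}, J. Math. Phys. 55 (2014), 041702.
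\bibitem{Sa} M. Saito, \emph{Modules de Hodge polarisables}, Publ. Res.
  Inst. Math. Sci. 24 (1988), 849--995.
\bibitem{Si} C. T. Simpson, \emph{Higgs bundles and local systems}, Publ.
  Math. IH\'ES 75 (1992), 5--95.
\bibitem{Th} R. W. Thomason, \emph{The classification of triangulated
  subcategories}, Compositio Math. 105 (1997), 1--27.
\end{thebibliography}

\end{document}
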